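\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\jp}[1]{\langle #1 \rangle}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Rp}{\vec{R}^\perp}
\let\div\relax
\DeclareMathOperator{\div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded solutions of critical SQG]{Bounded and self-similar solutions of the critical SQG equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albritton and Bradshaw proved that every bounded datum with $m$-fold rotational symmetry gives rise to a smooth solution of the critical surface quasi-geostrophic equation, which can be taken (discretely) self-similar when the datum is. They also proved a maximum principle, smoothing estimates, and weak-$\ast$ stability for all bounded, smooth, symmetric solutions. We give a short proof of the whole theorem by direct computations with the Poisson kernel. It needs no De Giorgi or Schauder estimates, no fundamental solution for equations with drift, and no prior global regularity theorem.
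\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Large forward self-similar solutions are central to the approach of Jia and {\v S}ver{\'a}k to non-uniqueness for the Navier-Stokes equations~\cite{JS1,JS2}. Albritton and Bradshaw~\cite{AB} constructed such solutions for the \emph{critical surface quasi-geostrophic equation}
\begin{equation}
\label{eq:sqg}
\tag{SQG}
\p_t\theta+v\cdot\nabla\theta+\Lambda\theta=0,\qquad v=\Rp\theta=\nabla^\perp\Lambda^{-1}\theta,
\end{equation}
where $x\in\R^2$ and $\Lambda=(-\Delta)^{1/2}$. The scaling of this equation is
\begin{equation}
\label{eq:scaling}
\theta(x,t)\to\theta(\lambda x,\lambda t).
\end{equation}
A non-constant scale-invariant datum neither decays at infinity nor is continuous at the origin, so one needs a solution theory in $L^\infty(\R^2)$. The main theorem of~\cite{AB} supplies this theory, and its proof rests on several deep results about linear drift-diffusion equations. Our purpose is to prove the same theorem without them.

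\subsection{Main result}

\subsubsection*{Symmetries}
Fix a group $G$ of one of three kinds: the group generated by the rotation through $2\pi/m$, where $m\ge2$; the group generated by this rotation and the reflection in the first axis; or the group of all rotations. A function $f$ is \emph{symmetric} if $f(gx)=(\det g)f(x)$ for all $g\in G$. Equation~\eqref{eq:sqg} is invariant under the corresponding action of $G$.

If $f$ is bounded and smooth, then $\Rp f$ is a smooth vector field defined up to an additive constant. If $f$ is also symmetric, exactly one representative is equivariant under the rotations in $G$, namely the one vanishing at the origin. As in~\cite{AB}, we always use this representative.

By a \emph{solution} on a time interval $I$, we mean a function
\[
\theta\in C^\infty(\R^2\times I)\cap L^\infty(\R^2\times I)
\]
which is symmetric at each time and satisfies~\eqref{eq:sqg}. Nothing is assumed about the growth of its derivatives as $|x|\to\infty$. It \emph{has initial datum} $\theta_0$ if $\theta(\cdot,t)\wstar\theta_0$ in $L^\infty(\R^2)$ as $t\to0^+$. A solution or datum is \emph{$\lambda$-DSS} (discretely self-similar) if it is fixed by~\eqref{eq:scaling} for the given $\lambda>1$, and \emph{self-similar} if this holds for every $\lambda>1$.

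\begin{theorem}[Bounded solutions, {\cite[Theorem 1.1]{AB}}]
\label{thm:main}
Suppose that $\theta_0$ is symmetric and $\norm{\theta_0}_{L^\infty(\R^2)}\le M$, where $M>0$.

(Existence) Some solution on $(0,\infty)$ has initial datum $\theta_0$.

(Self-similarity) One such solution is $\lambda$-DSS simultaneously for all $\lambda>1$ for which $\theta_0$ is $\lambda$-DSS. Thus self-similar data have self-similar solutions.

(Smoothing estimates) For every solution $\theta$ on $(0,\infty)$ with initial datum $\theta_0$, all $t>0$, all integers $k,\ell\ge0$, and all compact $K\subset\R^2\times(0,\infty)$,
\begin{align}
\norm{\theta(\cdot,t)}_{L^\infty(\R^2)}&\le\norm{\theta_0}_{L^\infty(\R^2)},\label{eq:max}\\
t^\ell\norm{\nabla^\ell\theta(\cdot,t)}_{L^\infty(\R^2)}&\le C(\ell,M),\label{eq:space}\\
\norm{\p_t^k\nabla^\ell\theta}_{L^\infty(K)}&\le C(k,\ell,M,K).\label{eq:spacetime}
\end{align}

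(Weak-$\ast$ stability) Let $\theta^{(n)}$ be solutions on $(0,\infty)$ whose initial data converge weakly-$\ast$ in $L^\infty(\R^2)$ to $\theta_0$. Then a subsequence converges in $C^\infty_\loc(\R^2\times(0,\infty))$ to a solution with initial datum $\theta_0$.
\end{theorem}

We quote three classical results: the description~\eqref{eq:holder} of H\"older spaces by the Poisson kernel, short-time well-posedness for $C_c^\infty$ data (stated in Section~\ref{sec:classical}), and the Schauder fixed point theorem.

\subsection{Comparison with existing literature}

\subsubsection*{Non-decaying solutions}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{AB}. It takes H\"older continuity from the De Giorgi theorem of Caffarelli and Vasseur~\cite{CV} and higher regularity from Silvestre's Schauder estimate~\cite{Sil}. It proves~\eqref{eq:max} through a uniqueness theorem for the linear equation, using duality, Calder\'on's commutator estimate, and the fundamental solution of Maekawa and Miura~\cite{MM}. It also quotes global regularity for smooth decaying data. We use none of these. In exchange, we do not recover the linear theory of~\cite{AB}, which allows general drifts, and we do not treat the further results there on more regular or unbounded data. For small self-similar solutions see~\cite{ML}, and for non-decaying solutions of the subcritical and inviscid equations see~\cite{AACK1,AACK2}.

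\subsubsection*{SQG regularity}
The core of our H\"older estimate is known. Two-point maximum principles for~\eqref{eq:sqg} go back to Kiselev, Nazarov, and Volberg~\cite{KNV}. Velocity increments are controlled by the dissipation in work of Kiselev~\cite{Kis} and of Constantin and Vicol~\cite{CoV}, and Constantin, Tarfulea, and Vicol~\cite{CTV} used this mechanism to propagate a small H\"older exponent. Time-dependent weights turn propagation into smoothing~\cite{Kis,CZV,CCZV}; Constantin, Coti Zelati, and Vicol~\cite{CCZV} prove the periodic counterpart of our Lemma~\ref{lem:holder}. Caselli~\cite{Cas} recently shortened the proof of global regularity for smooth periodic data by deriving the estimates of~\cite{CTV} from the harmonic extension. Step~1 in the proof of Lemma~\ref{lem:holder} is a version of his argument at a maximum point. These works concern periodic or decaying solutions. Step~2 is what we add to reach solutions that are only locally smooth.

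The gain $C^s\to C^{2s}$ is due to Constantin and Wu~\cite{CW}, who used Littlewood-Paley theory. Our commutator is of the type used in~\cite{CET}. We also use the convexity inequality of C\'ordoba and C\'ordoba~\cite{CC} and, as in~\cite{BV}, a weight that dominates its own fractional Laplacian.

\subsubsection*{Navier-Stokes theory}
DSS solutions are time-periodic in similarity variables, and self-similar solutions arise from them as $\lambda\to1$; see Bradshaw and Tsai~\cite{BT}. Finding a periodic solution as a fixed point of the period map is a classical device.

\subsection{Strategy of the proof}

\subsubsection*{Smoothing}
We compare $\theta(x+h,t)-\theta(x,t)$ with an explicit barrier. Since $\theta$ does not decay, we must penalize large $x$, and this produces a term containing the velocity $v(x)$ itself. At a maximum point, that velocity is also controlled by the dissipation. Once $\theta$ is H\"older continuous, we observe that its harmonic extension solves a transport equation in the half-space, with a commutator as forcing. Integrating along characteristics gains regularity at every order, without differentiating~\eqref{eq:sqg}.

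\subsubsection*{The initial time}
Weak-$\ast$ convergence alone would allow the $L^\infty$ norm to jump upward at $t=0$. However, the weighted dissipation of a bounded solution is integrable in time. Along a sequence $t_n\to0$, this makes $\theta(\cdot,t_n)$ close to an average of $\theta_0$, and Gr\"onwall's inequality then gives~\eqref{eq:max}.

\subsubsection*{Self-similar solutions}
We take a fixed point of the rescaled flow map of~\eqref{eq:sqg} itself. To impose the initial datum, we move the solution a fraction $\eps$ of the way toward $e^{-t\Lambda}\theta_0$ at each time $t=\lambda^j$, $j\in\Z$. Infinitely many of these times precede any $t>0$, so the datum is attained, at a rate independent of $\eps$.

\section{Non-local operators}

We write $\jp{x}=(1+|x|^2)^{1/2}$ and $\norm{\cdot}_\infty=\norm{\cdot}_{L^\infty(\R^2)}$. The symbol $\nabla$ refers to $x$ only. Fix a radial $\chi\in C_c^\infty(\R^2;[0,1])$ equal to $1$ on the unit ball, and set $\chi_n=\chi(\cdot/n)$. Recall that
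\begin{equation}
\label{eq:Lambda}
\Lambda f(x)=\frac1{2\pi}\,{\rm pv}\!\int_{\R^2}\frac{f(x)-f(x+y)}{|y|^3}\,dy .
\end{equation}
The Poisson kernel and the harmonic extension are
\[
P_z(y)=\frac1{2\pi}\frac{z}{(z^2+|y|^2)^{3/2}},\qquad P_zf=P_z*f=e^{-z\Lambda}f,\qquad z>0.
\]
We have $\int P_z=1$ and $\Lambda P_z=-\p_zP_z$. By homogeneity, for $j\ge1$,
\begin{equation}
\label{eq:kernel}
|\nabla_{y,z}^jP_z(y)|\les_j(z+|y|)^{-2-j},\qquad
\norm{\nabla_{x,z}^jP_zf}_\infty\les_j z^{-j}\norm{f}_\infty .
\end{equation}
If $s>0$ is not an integer and $k>s$ is an integer, then for bounded continuous $f$,
\begin{equation}
\label{eq:holder}
\norm{f}_{C^s}\sim_{s,k}\norm{f}_\infty+\sup_{z>0}z^{k-s}\norm{\nabla^kP_zf}_\infty ,
\end{equation}
each side being finite when the other is~\cite[Chapter V, \S4]{Stein}. Here $C^s$ is the usual inhomogeneous H\"older space on $\R^2$.

If $f$ is symmetric, then $\nabla P_zf(0)$ is fixed by a non-trivial rotation and therefore vanishes. Hence
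\begin{equation}
\label{eq:sym}
|\nabla P_zf(x)|\le|x|\sup_{|y|\le|x|}|\nabla^2P_zf(y)|\les|x|z^{-2}\norm{f}_\infty .
\end{equation}

\begin{lemma}[The velocity]
\label{lem:velocity}
Let $f$ be bounded, smooth, and symmetric, and let $v=\Rp f$. Then
\begin{equation}
\label{eq:v}
v(x)=\int_0^\infty\nabla^\perp P_zf(x)\,dz ,
\end{equation}
and this formula may be differentiated under the integral sign. Moreover:

(a) If $\norm{f}_\infty+t\norm{\nabla f}_\infty\le A$ for some $t>0$, then $|v(x)|\les A\log(e+|x|/t)$.

(b) Let $\norm{f}_{C^s}\le A$, where $s=m+\gamma$, $m\ge0$ is an integer, and $0<\gamma<1$. Then $[\nabla^jv]_{C^\gamma}\les_sA$ for $0\le j\le m$, and $\norm{\nabla^jv}_\infty\les_sA$ for $1\le j\le m$.
\end{lemma}

\begin{proof}
Let $|x|<n/2$. For $\chi_nf$, formula~\eqref{eq:v} follows from the Fourier transform. For $\tilde f=(1-\chi_n)f$, subtract $\nabla^\perp P_z\tilde f(0)=0$ from the integrand. Since $\int_0^\infty P_z(y)\,dz=(2\pi|y|)^{-1}$, Fubini's theorem turns the integral into
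\[
\int[\Gamma(x-y)-\Gamma(-y)]\tilde f(y)\,dy,\qquad \Gamma(y)=\nabla^\perp(2\pi|y|)^{-1}.
\]
This step and differentiation in $x$ are justified by~\eqref{eq:kernel}. The sum of the two parts is the usual definition of $\Rp f$ modulo constants, and it vanishes at the origin.

For (a), the integrand in~\eqref{eq:v} is $\les A\min(t^{-1},z^{-1},|x|z^{-2})$. Split the integral at $z=t$ and $z=t+|x|$.

For (b), apply~\eqref{eq:holder} to $\nabla^jf\in C^\gamma$. This gives $\norm{\nabla^{j+i}P_zf}_\infty\les Az^{\gamma-i}$ for $0\le j\le m$ and $i=1,2$. Thus
\[
|\nabla^jv(x+y)-\nabla^jv(x)|\les A\int_0^\infty\min(z^{\gamma-1},|y|z^{\gamma-2})\,dz\les A|y|^\gamma .
\]
For $j\ge1$, we likewise have $|\nabla^jv|\les A\int_0^\infty\min(z^{\gamma-1},z^{\gamma-2})\,dz\les A$.
\end{proof}

The first paragraph of the proof also shows that the velocity of a solution is divergence free and continuous in $(x,t)$. For $\varphi\in C_c^\infty(\R^2)$, we therefore have
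\begin{equation}
\label{eq:weak}
\frac d{dt}\int\theta\varphi\,dx=\int\theta\,(v\cdot\nabla\varphi-\Lambda\varphi)\,dx .
\end{equation}
Suppose that $|v|\les\jp{x}^\gamma$ for some $\gamma\in(0,1)$, locally uniformly in time. Integrate~\eqref{eq:weak} in time with $\varphi=\chi_nP_z(x-\cdot)$. These functions converge to $P_z(x-\cdot)$ in $W^{2,1}(\jp{y}^\gamma dy)$, and $\Lambda$ maps $W^{2,1}$ to $L^1$. In the limit we obtain
\begin{equation}
\label{eq:ext}
(\p_t-\p_z)P_z\theta+\div P_z(v\theta)=0 .
\end{equation}

\section{A priori estimates}

\subsection{Smoothing}

\begin{lemma}[H\"older continuity]
\label{lem:holder}
There is an absolute constant $c\in(0,1/2]$ with the following property. If $\theta$ is a solution on $[0,1]$ with $|\theta|\le M$, and $0<\alpha\le c/(1+M)$, then $[\theta(\cdot,1)]_{C^\alpha}\le2M$.
\end{lemma}

\begin{proof}
The increments $w=\theta(x+h,t)-\theta(x,t)$ and $\delta_hv=v(x+h,t)-v(x,t)$ satisfy
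\begin{equation}
\label{eq:w}
\p_tw+v(x,t)\cdot\nabla_xw+\delta_hv\cdot\nabla_hw+\Lambda_xw=0 .
\end{equation}
Define
\[
\rho=|h|+(1-t)^2,\qquad\omega(h,t)=2M\rho^\alpha,\qquad\psi(x)=\log\jp{x}.
\]
We have $|\nabla\psi|\le\jp{x}^{-1}$. Also, $\Lambda\psi$ is bounded, because $\nabla^2\psi$ is bounded and $|\psi(x+y)-\psi(x)|\le\log(1+|y|)$.

It suffices to prove that $w\le\omega$ for $t<1$. Suppose that this fails at a time $T<1$. For all small $\eps\in(0,1)$, the function
\[
\Phi=w-\omega-\eps\psi(x)
\]
then has a positive maximum on $\R^2\times\R^2\times[0,T]$, since it tends to $-\infty$ as $|x|+|h|\to\infty$. Let $(x,h,t)$ be a maximum point. There $0<\omega<w\le2M$, and so $h\ne0$, $\rho<1$, and $t>0$. We suppress $t$ and set
\[
g(y)=\Phi(x,h)-\Phi(x+y,h)\ge0,\qquad
D=\frac1{2\pi}\int\frac{g(y)}{|y|^3}\,dy=\Lambda_xw-\eps\Lambda\psi(x).
\]

\emph{1. The increments}. Regard $w$ as a function of its first variable. Then
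\[
w(x+y)=w(x)-g(y)+\eps\big(\psi(x+y)-\psi(x)\big).
\]
The kernel $\nabla_{y,z}P_z$ has integral zero and is $O(|y|^{-3})$ uniformly in $z$. Moreover, $\nabla_{x,z}P_z\psi=P_z(\nabla\psi,-\Lambda\psi)$ is bounded. Hence $|\nabla_{x,z}P_zw(x)|\les D+\eps$. By~\eqref{eq:kernel} and the mean value theorem, the same quantity is $\les M|h|z^{-2}$, and $P_zw(x)\to0$ as $z\to\infty$. Since
\[
w(x)=-\int_0^\infty\p_zP_zw(x)\,dz,\qquad\delta_hv=\int_0^\infty\nabla^\perp P_zw(x)\,dz ,
\]
we conclude that
\begin{equation}
\label{eq:key}
w+|\delta_hv|\les\int_0^\infty\min\Big(D+\eps,\frac{M|h|}{z^2}\Big)\,dz=2\sqrt{M|h|(D+\eps)} .
\end{equation}

\emph{2. The velocity}. The Lipschitz constants of $\omega(\cdot,t)$ and $\psi$ have sum at most some $L=L(M,T)$. The two inequalities
\[
\Phi(x+y,h-y)\le\Phi(x,h),\qquad\Phi(x,h+y)\le\Phi(x,h)=\Phi(x+y,h)+g(y)
\]
give, respectively, the lower and upper bounds in
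\[
-L|y|\le\theta(x+y)-\theta(x)\le L|y|+g(y).
\]
Split~\eqref{eq:v} at $z=1$. Use $\int_0^1|\nabla P_z(y)|\,dz\les\min(|y|^{-2},|y|^{-3})$ and $\int\nabla P_z=0$ in the first part, and~\eqref{eq:sym} in the second. This yields
\begin{equation}
\label{eq:vx}
|v(x)|\les\int_{|y|<1}\frac{L|y|+g(y)}{|y|^2}\,dy+M+M|x|\les L+D+M\jp{x}.
\end{equation}

\emph{3. Conclusion}. At the maximum point,
\[
\nabla_xw=\eps\nabla\psi,\qquad|\nabla_hw|=\frac{\alpha\omega}\rho,\qquad
-\p_tw\le\frac{\alpha\omega}\rho\,2(1-t)\le\frac{\alpha\omega^2}{M\rho},
\]
where the last step uses $1-t\le\rho^{1/2}\le\rho^\alpha$. Insert these in~\eqref{eq:w}, and use $\omega<w$, $|h|\le\rho$, \eqref{eq:key}, and~\eqref{eq:vx}:
\begin{align*}
D&\le\frac\alpha\rho\Big(\frac{w^2}M+w|\delta_hv|\Big)+\eps\frac{|v(x)|}{\jp{x}}+\eps\norm{\Lambda\psi}_\infty\\
&\le C_0\alpha(1+M)(D+\eps)+C(M,T)\,\eps\,(1+D).
\end{align*}
Here $C_0\ge1$ is absolute. With $c=1/(2C_0)$, it follows that $D\to0$ as $\eps\to0$. Since $|h|<1$, \eqref{eq:key} gives $w\to0$. This contradicts $w>\omega\ge2M(1-T)^{2\alpha}$.
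\end{proof}

\begin{lemma}[Gain and persistence of regularity]
\label{lem:gain}
Suppose that neither $s>0$ nor $\sigma=s+\min(s,1)$ is an integer. Let $\theta$ be a solution on $[0,t]$ with $\norm{\theta(\cdot,\tau)}_{C^s}\le A$ for all $\tau\in[0,t]$. Then
\begin{align}
\norm{\theta(\cdot,t)}_{C^\sigma}&\les_sA+A^2&&\text{if }t=1,\label{eq:gain}\\
\norm{\theta(\cdot,t)}_{C^s}&\les_s\norm{\theta(\cdot,t)}_\infty+\norm{\theta(\cdot,0)}_{C^s}+tA^2&&\text{if }s>1.\label{eq:persist}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:velocity}(b), $|v|\les A|x|^\gamma$ with $\gamma<1$, so~\eqref{eq:ext} holds. Fix an integer $k>\sigma$ and a spatial derivative $\p^\beta$ of order $k$. Put $W=\p^\beta P_z\theta$ and $\kappa=\nabla\p^\beta P_z$. Then
\begin{equation}
\label{eq:transport}
(\p_t-\p_z+v\cdot\nabla)W=-\int\kappa(y)\cdot H(y)\,dy,
\end{equation}
where
\[
H(y)=\big(v(x-y)-v(x)\big)\big(\theta(x-y)-\theta(x)\big).
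\]
Indeed, \eqref{eq:ext} gives this identity with $\theta(x-y)$ as the second factor of $H$, and the term containing $\theta(x)$ integrates to zero because $\div v=0$.

We claim that $|H(y)-Q(y)|\les A^2|y|^\sigma$ for some polynomial $Q$ of degree less than $\sigma$. If $s<1$, Lemma~\ref{lem:velocity}(b) allows $Q=0$. If $s>1$, the same lemma and Taylor's theorem express each factor of $H$, up to an error $O(A|y|^s)$, as a polynomial with coefficients $O(A)$ and no constant term. Let $Q$ consist of the terms of degree less than $\sigma=s+1$ in the product of these two polynomials. The claim follows for $|y|\le1$. For $|y|\ge1$, both $H$ and $Q$ are $O(A^2|y|^\sigma)$.

Integration by parts gives $\int\kappa\cdot Q=0$. By~\eqref{eq:kernel}, the right side of~\eqref{eq:transport} is therefore bounded by a constant times
\[
A^2\int\frac{|y|^\sigma}{(z+|y|)^{k+3}}\,dy\les A^2z^{\sigma-k-1}.
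\]
Let $\dot X=v(X,\tau)$ and $X(t)=x$. Such a path exists on $[0,t]$ because $v$ is continuous and grows sublinearly. Integrating~\eqref{eq:transport} along the curve $\tau\mapsto(X(\tau),z+t-\tau)$ in the half-space, we find
\begin{equation}
\label{eq:char}
\norm{\nabla^kP_z\theta(\cdot,t)}_\infty\les\norm{\nabla^kP_{z+t}\theta(\cdot,0)}_\infty+A^2\int_z^{z+t}\zeta^{\sigma-k-1}\,d\zeta .
\end{equation}
If $t=1$, the right side is $\les A(1+z)^{-k}+A^2z^{\sigma-k}\le(A+A^2)z^{\sigma-k}$. If $s>1$, it is $\les(\norm{\theta(\cdot,0)}_{C^s}+tA^2)z^{s-k}$. Both assertions now follow from~\eqref{eq:holder}.
\end{proof}

\begin{proposition}[Spatial regularity]
\label{prop:space}
Every solution on $(0,T)$ with $|\theta|\le M$ satisfies~\eqref{eq:space} for $0<t<T$.
\end{proposition}

\begin{proof}
Choose an irrational $s_0\in(0,c/(1+M)]$ and let $s_{j+1}=s_j+\min(s_j,1)$. These numbers are irrational and tend to infinity. Lemma~\ref{lem:holder} and~\eqref{eq:gain}, translated in time, show by induction that
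\[
\norm{\theta(\cdot,t)}_{C^{s_j}}\le C(j,M)\quad\text{whenever }j+2\le t<T.
\]
Given $\ell$ and $t$, choose $j$ with $s_j>\ell$ and use~\eqref{eq:scaling} to reduce to $t=j+2$.
\end{proof}

\begin{lemma}[Time regularity and compactness]
\label{lem:time}
Fix a compact interval $I$ and constants $A_\ell$, $\ell\ge0$. Consider the solutions on $I$ with $|\nabla^\ell\theta|\le A_\ell$ for all $\ell$.

(a) Each $\p_t^k\nabla^\ell\theta$ is bounded on compact subsets of $\R^2\times I$, uniformly over these solutions. Each $\p_t^k\theta(\cdot,t)$ is determined by $\theta(\cdot,t)$ alone.

(b) These solutions form a compact subset of $C^\infty_\loc(\R^2\times I)$.
\end{lemma}

\begin{proof}
Call $f$ \emph{tame} if $|\nabla^\ell f|\les_{\ell,\delta}\jp{x}^\delta$ for all $\ell\ge0$ and $\delta\in(0,1/2)$. Products and derivatives preserve tameness, and so does $\Lambda$, by~\eqref{eq:Lambda}. For tame $f$ and $j\ge1$,
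\[
|\nabla^jP_zf(x)|\les\jp{x}^\delta(1+z)^{\delta-j},
\]
as one sees by differentiating $f$ when $z\le1$ and the kernel when $z>1$. For $j\ge2$, this is integrable in $z$. If $f$ is symmetric, the first inequality in~\eqref{eq:sym} also gives $|\nabla P_zf(x)|\les\jp{x}^{1+\delta}(1+z)^{\delta-2}$. Splitting at $z=\jp{x}$, we get $\int_0^\infty|\nabla P_zf(x)|\,dz\les\jp{x}^{2\delta}$. Thus the operator $\Rp$ defined by~\eqref{eq:v} takes symmetric tame functions to tame fields.

Suppose that $\theta,\dots,\p_t^k\theta$ are tame, with constants independent of $t$ and of the solution. This is true for $k=0$. We may then differentiate $k$ times in $t$ under the integrals~\eqref{eq:Lambda} and~\eqref{eq:v}, so that
\[
\p_t^{k+1}\theta=-\Lambda\p_t^k\theta-\sum_{j=0}^k\binom kj\Rp\p_t^j\theta\cdot\nabla\p_t^{k-j}\theta .
\]
Hence $\p_t^{k+1}\theta$ is tame with the same uniformity, and (a) follows by induction. Part (b) follows from (a) and the Arzel\`a-Ascoli theorem. The equation passes to the limit by dominated convergence in~\eqref{eq:Lambda}, written with second differences, and in~\eqref{eq:v}, where the integrand is $\les\min(A_1,A_0|x|z^{-2})$.
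\end{proof}

\subsection{The initial time}

Let $\mu(t)=\log(e+1/t)$, and note that
\begin{equation}
\label{eq:mu}
\int_0^t\mu(\tau)\,d\tau\le2t\mu(t),\qquad\int_0^t\frac{d\tau}{\tau\mu(\tau)}=\infty\qquad(t>0).
\end{equation}
At any time $t>0$ at which a solution satisfies $\norm{\theta}_\infty+t\norm{\nabla\theta}_\infty\le A$, Lemma~\ref{lem:velocity}(a) and~\eqref{eq:weak} give
\begin{equation}
\label{eq:log}
|v(x,t)|\les_A\mu(t)\jp{x}^{1/4},\qquad
\Big|\frac d{dt}\int\theta\varphi\,dx\Big|\les_{A,\varphi}\mu(t)\quad\text{for }\varphi\in C_c^\infty(\R^2).
\end{equation}

\begin{proposition}[Maximum principle]
\label{prop:max}
Every solution on $(0,T)$ with initial datum $\theta_0$ satisfies~\eqref{eq:max} for $0<t<T$.
\end{proposition}

\begin{proof}
We may assume $T<\infty$. Constants in this proof may depend on $\sup|\theta|$. By Proposition~\ref{prop:space}, \eqref{eq:log} holds on $(0,T)$. Let $\norm{\cdot}$ denote the norm of $L^2(P_1\,dx)$, where $P_1=(2\pi)^{-1}\jp{x}^{-3}$.

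\emph{1. A weighted inequality}. Let $F\ge0$ be convex with $F'$ Lipschitz. By~\eqref{eq:Lambda}, $(\p_t+v\cdot\nabla+\Lambda)F(\theta)=-D_F$, where
\[
D_F(x)=\frac1{2\pi}\int\frac{F(\theta(y))-F(\theta(x))-F'(\theta(x))(\theta(y)-\theta(x))}{|x-y|^3}\,dy\ge0 .
\]
Integrate against $P_1$. Since $|\Lambda P_1|+\jp{x}|\nabla P_1|\les P_1$, we obtain
\begin{equation}
\label{eq:energy}
\frac d{dt}\int F(\theta)P_1\,dx+\int D_FP_1\,dx\le C\mu(t)\int F(\theta)P_1\,dx .
\end{equation}

\emph{2. Good times}. Take $F(r)=r^2$. As $\theta$ is bounded, \eqref{eq:energy} shows that
\[
E(t)=\frac1{2\pi}\iint\frac{|\theta(x,t)-\theta(y,t)|^2}{|x-y|^3}P_1(x)\,dy\,dx
\]
is integrable on $(0,T)$. By~\eqref{eq:mu}, there are $t_n\to0$ with $t_n\mu(t_n)E(t_n)\to0$.

Let $0<z\le1$. Jensen's inequality and $P_z(y)\le z/(2\pi|y|^3)$ give
\[
\norm{\theta(\cdot,t)-P_z\theta(\cdot,t)}^2\le zE(t).
\]
By~\eqref{eq:ext}, \eqref{eq:kernel}, and~\eqref{eq:log}, we have $|\p_tP_z\theta|\les z^{-1}\mu(t)\jp{x}^{1/4}$. Also, $P_z\theta(x,t)\to P_z\theta_0(x)$ as $t\to0^+$, by weak-$\ast$ convergence. Since $\norm{\jp{x}^{1/4}}<\infty$, it follows that
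\[
\norm{P_z\theta(\cdot,t)-P_z\theta_0}\les t\mu(t)/z .
\]
Put $M_0=\norm{\theta_0}_\infty$. Because $|P_z\theta_0|\le M_0$,
\[
Y(t):=\norm{(|\theta(\cdot,t)|-M_0)_+}\le\norm{\theta(\cdot,t)-P_z\theta_0}\le\sqrt{zE(t)}+Ct\mu(t)/z .
\]
Choosing $t=t_n$ and $z=Nt_n\mu(t_n)$ gives $\limsup_nY(t_n)\le C/N$ for every $N$. Hence $Y(t_n)\to0$.

\emph{3. Conclusion}. Apply Gr\"onwall's inequality to~\eqref{eq:energy} with $F(r)=(|r|-M_0)_+^2$. For $t_n<t$, it gives $Y(t)^2\le Y(t_n)^2\exp(C\int_0^t\mu)$. Let $n\to\infty$.
\end{proof}

\section{Bounded solutions}

\subsection{Smooth, compactly supported data}
\label{sec:classical}

We use the following standard short-time theory. For $f\in C_c^\infty(\R^2)$, there is a unique maximal $\theta\in\bigcap_mC([0,T^*);H^m(\R^2))$ satisfying~\eqref{eq:sqg} with $\theta(\cdot,0)=f$. If $T^*<\infty$, then $\norm{\nabla\theta}_\infty+\norm{\nabla v}_\infty$ is unbounded as $t\to T^*$. See~\cite{Ju} for local existence and uniqueness. The continuation criterion comes, as in~\cite[Chapter 3]{MB}, from the energy inequality
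\[
\frac d{dt}\norm{\theta}_{H^m}\les_m(\norm{\nabla\theta}_\infty+\norm{\nabla v}_\infty)\norm{\theta}_{H^m},
\]
in which the dissipation is simply discarded. We write $\theta(\cdot,t)=S_tf$.

\begin{lemma}[Classical solutions]
\label{lem:classical}
If $f\in C_c^\infty(\R^2)$ is symmetric and $\norm{f}_\infty\le M$, then $S_tf$ is a solution on $[0,\infty)$ which is bounded by $M$ and satisfies~\eqref{eq:space}. If $s>1$ is not an integer and $\norm{f}_{C^s}\le B$, then
\begin{equation}
\label{eq:uniform}
\sup_{t\ge0}\norm{S_tf}_{C^s}\le C(s,B).
\end{equation}
For two such data $f,g$, we have $\norm{S_tf-S_tg}_{L^2}\le e^{C(s,B)t}\norm{f-g}_{L^2}$.
\end{lemma}

\begin{proof}
By uniqueness, $S_tf$ is symmetric, so it is a solution in our sense on $[0,T]$ for each $T<T^*$. Propositions~\ref{prop:max} and~\ref{prop:space} give the first two bounds. Together with Lemma~\ref{lem:velocity}(b), they show that $T^*=\infty$.

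By~\eqref{eq:persist}, the continuous function $A(t)=\sup_{\tau\le t}\norm{S_\tau f}_{C^s}$ satisfies $A(t)\le C_s(2B+tA(t)^2)$ for some $C_s\ge1$. It therefore cannot reach the value $3C_sB$ before the time $(10C_s^2B)^{-1}$. For later times, \eqref{eq:uniform} follows from~\eqref{eq:space}.

Finally, $d=S_tf-S_tg$ solves $(\p_t+\Rp S_tf\cdot\nabla+\Lambda)d=-\Rp d\cdot\nabla S_tg$. Multiply by $d$, integrate, and use $\norm{\Rp d}_{L^2}=\norm{d}_{L^2}$ and~\eqref{eq:uniform}.
\end{proof}

\subsection{DSS solutions}

\begin{proposition}[DSS solutions]
\label{prop:dss}
Let $\lambda>1$. Every symmetric $\lambda$-DSS function $\theta_0$ with $\norm{\theta_0}_\infty\le M$ is the initial datum of a $\lambda$-DSS solution on $(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{1. A fixed point}. For $\eps\in(0,1)$, $n\ge1$, and smooth symmetric $f$ with $|f|\le M$, define
\[
\mathcal Tf(x)=(1-\eps)\big[S_{\lambda-1}(\chi_nf)\big](\lambda x)+\eps P_1\theta_0(x).
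\]
By Lemma~\ref{lem:classical} and~\eqref{eq:kernel}, $\mathcal Tf$ belongs to
\[
\mathcal K=\{g\in C^\infty(\R^2)\text{ symmetric}:\norm{\nabla^\ell g}_\infty\le A_\ell\text{ for all }\ell\ge0\},
\]
where $A_0=M$ and the $A_\ell$ depend only on $\ell,\lambda,M$. The set $\mathcal K$ is non-empty, convex, and compact in $L^2(P_1\,dx)$. The last assertion of Lemma~\ref{lem:classical} shows that $\mathcal T$ is Lipschitz on $\mathcal K$ in this norm. By Schauder's theorem, a continuous self-map of such a set has a fixed point. Call it $f_{n,\eps}$.

Consider the solutions $S_{t-1}(\chi_nf_{n,\eps})$ on $[1,\lambda]$. By~\eqref{eq:uniform}, each of their spatial derivatives is bounded independently of $n$ and $\eps$. By Lemma~\ref{lem:time}, a subsequence converges as $n\to\infty$ to a solution $\theta^\eps$ on $[1,\lambda]$ with the same bounds, and
\begin{equation}
\label{eq:period}
\theta^\eps(x,1)=(1-\eps)\theta^\eps(\lambda x,\lambda)+\eps P_1\theta_0(x).
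\end{equation}

\emph{2. The initial datum}. Extend $\theta^\eps$ from $1\le t<\lambda$ to a $\lambda$-DSS function on $\R^2\times(0,\infty)$. It is a solution on each $[\lambda^j,\lambda^{j+1})$, $j\in\Z$, and $\norm{\theta^\eps}_\infty+t\norm{\nabla\theta^\eps}_\infty\le C(\lambda,M)$. For $\varphi\in C_c^\infty(\R^2)$, consider the bounded function
\[
a(t)=\int\big(\theta^\eps(x,t)-P_t\theta_0(x)\big)\varphi(x)\,dx .
\]
Between the times $\lambda^j$, we have $|a'|\le C\mu$ with $C=C(\lambda,M,\varphi)$. This follows from~\eqref{eq:log} and $|\frac d{dt}\int\varphi P_t\theta_0\,dx|\le M\norm{\Lambda\varphi}_{L^1}$. Since $P_t\theta_0$ is also $\lambda$-DSS, \eqref{eq:period} shows that at those times
\[
a(\lambda^j)=(1-\eps)\lim_{t\uparrow\lambda^j}a(t).
\]
The interval $(\lambda^{-J}t,t]$ contains $J$ of them, so $|a(t)|\le(1-\eps)^J\sup|a|+C\int_0^t\mu$. Letting $J\to\infty$ gives
\begin{equation}
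\label{eq:datum}
\Big|\int\big(\theta^\eps(x,t)-P_t\theta_0(x)\big)\varphi(x)\,dx\Big|\le C(\lambda,M,\varphi)\,t\mu(t).
\end{equation}

\emph{3. The limit $\eps\to0$}. By Lemma~\ref{lem:time}, the solutions on $[1,\lambda]$ from Step~1 converge along a sequence $\eps\to0$ to a solution $\theta$ with $\theta(x,1)=\theta(\lambda x,\lambda)$. Its $\lambda$-DSS extension is continuous and is a solution on each $[\lambda^j,\lambda^{j+1}]$. By Lemma~\ref{lem:time}(a), its left and right time derivatives of every order agree at $t=\lambda^j$. Hence it is a solution on $(0,\infty)$. It inherits~\eqref{eq:datum}. Since $\theta$ is bounded and $P_t\theta_0\wstar\theta_0$, its initial datum is $\theta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{1. Smoothing estimates}. Proposition~\ref{prop:max} gives~\eqref{eq:max}, and in particular $|\theta|\le M$. Proposition~\ref{prop:space} then gives~\eqref{eq:space}, and Lemma~\ref{lem:time}(a) gives~\eqref{eq:spacetime}.

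\emph{2. Weak-$\ast$ stability}. The data $\theta_0^{(n)}$ are bounded in $L^\infty$ by the uniform boundedness principle. Step~1, Lemma~\ref{lem:time}(b), and a diagonal argument give a subsequence converging in $C^\infty_\loc(\R^2\times(0,\infty))$ to a solution $\theta$. By~\eqref{eq:log} and~\eqref{eq:mu},
\[
\Big|\int\big(\theta^{(n)}(x,t)-\theta^{(n)}_0(x)\big)\varphi(x)\,dx\Big|\les_\varphi t\mu(t)
\]
uniformly in $n$, for each $\varphi\in C_c^\infty(\R^2)$. This passes to the limit. Since $\theta$ is bounded, its initial datum is $\theta_0$.

\emph{3. Existence}. The functions $f_n=\chi_nP_{1/n}\theta_0\in C_c^\infty(\R^2)$ are symmetric and converge weakly-$\ast$ to $\theta_0$. Apply Step~2 to the solutions $S_tf_n$ of Lemma~\ref{lem:classical}.

\emph{4. Self-similarity}. The set of $\lambda>0$ with $\theta_0(\lambda\,\cdot)=\theta_0$ is a closed multiplicative subgroup of $(0,\infty)$, because dilations act continuously on $L^1_\loc$. If it is trivial, Step~3 suffices. If it is infinite cyclic, apply Proposition~\ref{prop:dss} to its generator $\lambda>1$. Otherwise it is all of $(0,\infty)$. In that case, let $\theta^{(n)}$ be a $\lambda_n$-DSS solution with initial datum $\theta_0$, where $\lambda_n=2^{2^{-n}}$. It is $\lambda_j$-DSS for all $j\le n$. The limit provided by Step~2 is thus invariant under a dense group of scalings. Being continuous, it is self-similar. \qed

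\begin{thebibliography}{99}

\bibitem{AB}
D.~Albritton and Z.~Bradshaw, \emph{Non-decaying solutions to the critical surface quasi-geostrophic equations with symmetries}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2011.10856.

\bibitem{AACK1}
D.~M. Ambrose, R.~Aschoff, E.~Cozzi, and J.~P. Kelliher, \emph{Non-decaying solutions to the 2D dissipative quasi-geostrophic equations}, arXiv:2508.10254 (2025).

\bibitem{AACK2}
D.~M. Ambrose, R.~Aschoff, E.~Cozzi, and J.~P. Kelliher, \emph{Non-decaying weak solutions to the 2D quasi-geostrophic equations}, arXiv:2609.06836 (2026).

\bibitem{BV}
M.~Bonforte and J.~L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. \textbf{250} (2014), 242--284.

\bibitem{BT}
Z.~Bradshaw and T.-P. Tsai, \emph{Forward discretely self-similar solutions of the Navier-Stokes equations II}, Ann. Henri Poincar\'e \textbf{18} (2017), 1095--1119.

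\bibitem{CV}
L.~A. Caffarelli and A.~Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. (2) \textbf{171} (2010), 1903--1930.

\bibitem{Cas}
M.~Caselli, \emph{Global regularity of critical SQG via a pointwise Leibniz commutator formula}, arXiv:2608.24375 (2026).

\bibitem{CCZV}
P.~Constantin, M.~Coti Zelati, and V.~Vicol, \emph{Uniformly attracting limit sets for the critically dissipative SQG equation}, Nonlinearity \textbf{29} (2016), 298--318.

\bibitem{CET}
P.~Constantin, W.~E, and E.~S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CTV}
P.~Constantin, A.~Tarfulea, and V.~Vicol, \emph{Long time dynamics of forced critical SQG}, Comm. Math. Phys. \textbf{335} (2015), 93--141.

\bibitem{CoV}
P.~Constantin and V.~Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. \textbf{22} (2012), 1289--1321.

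\bibitem{CW}
P.~Constantin and J.~Wu, \emph{Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 1103--1110.

\bibitem{CC}
A.~C\'ordoba and D.~C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. \textbf{249} (2004), 511--528.

\bibitem{CZV}
M.~Coti Zelati and V.~Vicol, \emph{On the global regularity for the supercritical SQG equation}, Indiana Univ. Math. J. \textbf{65} (2016), 535--552.

\bibitem{JS1}
H.~Jia and V.~{\v S}ver{\'a}k, \emph{Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions}, Invent. Math. \textbf{196} (2014), 233--265.

\bibitem{JS2}
H.~Jia and V.~{\v S}ver{\'a}k, \emph{Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. \textbf{268} (2015), 3734--3766.

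\bibitem{Ju}
N.~Ju, \emph{Existence and uniqueness of the solution to the dissipative 2D quasi-geostrophic equations in the Sobolev space}, Comm. Math. Phys. \textbf{251} (2004), 365--376.

\bibitem{Kis}
A.~Kiselev, \emph{Nonlocal maximum principles for active scalars}, Adv. Math. \textbf{227} (2011), 1806--1826.

\bibitem{KNV}
A.~Kiselev, F.~Nazarov, and A.~Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. \textbf{167} (2007), 445--453.

\bibitem{MM}
Y.~Maekawa and H.~Miura, \emph{On fundamental solutions for non-local parabolic equations with divergence free drift}, Adv. Math. \textbf{247} (2013), 123--191.

\bibitem{MB}
A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{ML}
F.~Marchand and P.~G. Lemari\'e-Rieusset, \emph{Solutions auto-similaires non radiales pour l'\'equation quasi-g\'eostrophique dissipative critique}, C. R. Math. Acad. Sci. Paris \textbf{341} (2005), 535--538.

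\bibitem{Sil}
L.~Silvestre, \emph{On the differentiability of the solution to an equation with drift and fractional diffusion}, Indiana Univ. Math. J. \textbf{61} (2012), 557--584.

\bibitem{Stein}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
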